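\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newenvironment{proof}{\noindent{\textbf{Proof:}}\rm}{\hfill $\Box$\medskip}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\def\calI{\mathcal{I}}
\def\calJ{\mathcal{J}}
\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}
\def\lo{\lambda^-}
\def\hi{\lambda^+}
\newcommand{\Prepare}{\textsc{Prepare}}
\newcommand{\Decide}{\textsc{Decide}}

\begin{document}

\title{Min-max Point Movement for Covering Circular Regions\\ in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a circular region $C$ and $n$ points in the plane, the min-max problem asks
to send the points to the vertices of some regular $n$-gon inscribed in $C$ so that
the longest move is as short as possible. The fastest known algorithms, due to Chen,
Tan, Wang, and Wu, take $O(n\log^2 n)$ time for the decision version and
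$O(n\log^3 n)$ time for the optimization version. We give deterministic
$O(n\log n)$ time algorithms for both versions. We also prove that both versions
require $\Omega(n\log n)$ time in the algebraic computation tree model, even when
the points are given sorted by angle and by distance from the center of $C$. This
settles the time complexity of the problem. Our optimization algorithm resolves
$O(\log n)$ decision queries within the time bound of a single one. It does so by
carrying a non-crossing family of violations of Hall's condition from one query to
the next, and by postponing the queries that are expensive.
\end{abstract}

\section{Introduction}

We consider the problem of relocating $n$ points to equally spaced positions on the
boundary of a circular region while minimizing the largest distance traveled. The
positions are not prescribed: the rotation of the regular $n$-gon and the assignment
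of the points to its vertices must be chosen together. The problem arises in barrier
coverage with mobile sensors. In this paper we improve the known algorithms for it
and show that the new running times are optimal.

\subsection{Problem Definitions}

Let $C$ be the disk of radius $1$ centered at the origin $o$, and let $\partial C$
be its boundary. We write $|ab|$ for the Euclidean distance between two points $a$
and $b$. The input is a set $S=\{A_0,\ldots,A_{n-1}\}$ of $n\ge 3$ points, called
{\em sensors}. Define
\[
\lambda_C=\min\ \max_{0\le i\le n-1}|A_iA_i'|,
\]
where the minimum is over all choices of $A'_0,\ldots,A'_{n-1}$ that are, in some
order, the vertices of a regular $n$-gon on $\partial C$. The {\em optimization
version} of the {\em min-max problem} asks for $\lambda_C$ and for positions $A_i'$
attaining it. The {\em decision version} asks whether $\lambda_C\le\lambda$ for a
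given $\lambda$; if so, we call $\lambda$ {\em feasible}. Earlier work assumes
$S\subset C$. Our lower bound holds under this assumption, and our algorithms do
not need it. We make no general position assumption.

We use the real RAM with the operations $+,-,\times,/,\sqrt{\ \cdot\ }$ and
comparisons on reals, and the usual operations on $O(\log n)$-bit integers. As in
\cite{CTWW}, one regular $n$-gon on $\partial C$ is available; equivalently, the
constant $\cos(2\pi/n)$ is given. Neither the floor function nor any trigonometric
function is a primitive operation. Hence, for each $n$, our algorithms unfold into
algebraic computation trees, the model of our lower bound.

\subsection{Applications in Wireless Sensor Networks}

A set of sensors provides {\em barrier coverage} of a region if nobody can enter the
region without being detected \cite{KLA}. For a circular region and identical
sensors, equal spacing along the boundary achieves this with the smallest sensing
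range among all placements on the boundary. Mobile sensors that are scattered over
the region must use their own batteries to reach such a formation \cite{BBHKSW}.
The value $\lambda_C$ is the least travel range that makes this possible, and the
decision version tests a given range.

\subsection{Previous Work and Our Results}

Bhattacharya {\em et al.}~\cite{BBHKSW} solved the decision version in $O(n^{3.5})$
time and the optimization version in $O(n^{3.5}\log n)$ time. Chen, Tan, Wang, and
Wu \cite{CTWW} reduced these bounds to $O(n\log^2 n)$ and $O(n\log^3 n)$. Their
decision algorithm rotates the $n$-gon while maintaining a maximum matching
dynamically, and their optimization algorithm calls it $O(\log n)$ times. We know of
no later improvement. A distributed version was studied recently in \cite{MSB}.
Linear time algorithms are known for the different problem in which the sensors are
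given in order on a cycle and move along it \cite{CGLW,Li}. There the order of the
sensors can be preserved, which is not so in our problem. The papers
\cite{BBHKSW,CTWW} also treat the min-sum objective, which we do not consider.

We solve both versions deterministically in $O(n\log n)$ time (Theorems
\ref{theo:decision} and \ref{theo:opt}), and we prove an $\Omega(n\log n)$ lower
bound for both that holds even for presorted input (Theorem \ref{theo:lower}).

By the lower bound, presorting cannot make a decision query cheaper, so a search
that answers $\Theta(\log n)$ queries independently would only give
$O(n\log^2 n)$. Two ideas remove the extra factor. First, apart from linear time
work, a query only has to sort a non-crossing family of violations of Hall's
condition. This family has size $O(n)$ and remains valid when $\lambda$ decreases,
so all queries with answer ``yes'' together cost $O(n\log n)$. Second, we avoid
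paying for most queries with answer ``no'' by assuming this answer and checking it
later. The work lost through wrong assumptions is charged to the growth of the same
family.

Several ingredients come from earlier work. The outline of our search, which first
examines the distances to a fixed $n$-gon and then the crossings of $O(n)$ curves,
is that of \cite{CTWW}. We implement its second part by Cole's version \cite{Cole}
of parametric search \cite{Megiddo}. Unrolling a cycle into two copies on a line is
a common device; see, e.g., \cite{LW}. Our blocked intervals are analogous to the
forbidden regions of Garey {\em et al.}~\cite{GJST} for scheduling unit-time tasks.
Postponing calls to a decision procedure and rolling back also occurs in the
bifurcation technique of Ben Avraham {\em et al.}~\cite{BFKKS} (see also
\cite{HP}), although our rule for postponing and its analysis are different.

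Section \ref{sec:decision} treats the decision version, Section \ref{sec:opt} the
optimization version, and Section \ref{sec:lower} the lower bound.

\section{The Decision Version of the Min-max Problem}
\label{sec:decision}

Let $\rho_i=|oA_i|$ and $\lambda_0=\max_i|1-\rho_i|$. Every sensor has to reach
$\partial C$, so $\lambda_C\ge\lambda_0$. From now on we only consider values
$\lambda\ge\lambda_0$. In this section we decide the feasibility of $\lambda$ in
$O(n\log n)$ time, in a form that can reuse the work done for larger values.

\subsection{An Algorithm Overview}

A rotation of the $n$-gon is described by an offset $t$ modulo $1$. We first show
that $t$ fails exactly when a certain kind of overfull interval, called a witness,
starts at $t$ modulo $1$. Next, in $O(n)$ time, we compute $O(n)$ open intervals
whose union modulo $1$ is the set of failing offsets. It remains to test whether
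they cover $\bbR/\bbZ$. This takes linear time if we have a sorted list of points
and know, for each interval, a point of the list inside it. We obtain such points
from a non-crossing family of witnesses.

\subsection{The Problem Modeling}

For real $x$, let $Z(x)=(\cos(2\pi x/n),\sin(2\pi x/n))$. Let $P(t)$ be the regular
$n$-gon with vertices $Z(t+j)$, $j\in\bbZ$. We write $x\equiv y$ if $x-y\in\bbZ$.
The offset $t$ is {\em blocked} for $\lambda$ if the sensors cannot be matched to
the vertices of $P(t)$ with all distances at most $\lambda$. Thus $\lambda$ is
feasible if and only if some offset is not blocked.

A sensor $A_i$ is {\em free} if $\lambda\ge 1+\rho_i$, that is, if it can reach all
of $\partial C$. A sensor at $o$ is always free, because $\lambda\ge\lambda_0$. For
$A_i\ne o$ write $A_i=\rho_iZ(\theta_i)$ with $\theta_i\in[0,n)$. If $A_i$ is not
free, then by the law of cosines it can reach exactly the arc
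$\{Z(x):|x-\theta_i|\le w_i\}$, where $w_i=w_i(\lambda)\in[0,n/2)$ is given by
\begin{equation}\label{eq:w}
\cos\frac{2\pi w_i}{n}=\frac{1-\lambda^2}{2\rho_i}+\frac{\rho_i}{2}.
\end{equation}
Let $\calI(\lambda)$ be the family (a multiset) that contains, for each non-free
sensor $A_i$, the two intervals
\[
[\theta_i-w_i,\ \theta_i+w_i]\qquad\mbox{and}\qquad
[\theta_i+n-w_i,\ \theta_i+n+w_i].
\]
All of them lie in $(-n/2,5n/2)$.

For a family of closed intervals, $N(x,y)$ denotes the number of its members
contained in the open interval $(x,y)$. We define $N[x,y]$, $N[x,y)$, and $N(x,y]$
in the same way. An open interval $(x,y)$ is a {\em witness} of the family if $y-x$
is a positive integer and $N(x,y)\ge y-x$. A {\em witness for $\lambda$} is a
witness of $\calI(\lambda)$. When $\lambda$ decreases, the members of
$\calI(\lambda)$ shrink and new members may appear. Hence a witness for $\lambda$ is
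also a witness for every value in $[\lambda_0,\lambda]$.

\begin{Lem}\label{lem:hall}
An offset $t$ is blocked for $\lambda$ if and only if there is a witness $(x,y)$ for
$\lambda$ with $x\equiv t$.
\end{Lem}
\begin{proof}
If $t$ is not blocked, a matching gives each member of $\calI(\lambda)$ its own point
of $t+\bbZ$ inside it. An interval $(x,y)$ with $x\equiv y\equiv t$ contains only
$y-x-1$ such points, so it is not a witness.

Suppose $t$ is blocked. By Hall's theorem, some $S'\subseteq S$ can reach fewer than
$|S'|$ vertices of $P(t)$. In particular, some vertex is reached by no sensor of
$S'$, and $S'$ has no free sensor. The unreached vertices cut $\partial C$ into open
arcs, and the arc of each sensor of $S'$ lies in one of them. One of these open arcs
must contain more sensor arcs than vertices. Write it as the image under $Z$ of
$(x,x+m)$, where $x\in[0,n)$, $x\equiv t$, and $m\in\{1,\ldots,n\}$. It contains
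$m-1$ vertices and so at least $m$ sensor arcs. Each of these lifts to a subinterval
of $(x,x+m)\subseteq(0,2n)$, whose center must be $\theta_i$ or $\theta_i+n$. Thus
$N(x,x+m)\ge m$.
\end{proof}

We store a coordinate $x$ as the integer $\lfloor x\rfloor$ together with the point
$Z(x-\lfloor x\rfloor)$. Viewing points as complex numbers, we have
$Z(x+x')=Z(x)Z(x')$. So stored coordinates can be compared, added, subtracted, and
rounded in $O(1)$ time. The average of two coordinates in $[q,q+1]$, $q\in\bbZ$, is
found in $O(1)$ time by bisecting an angle.

As preprocessing, we tabulate $Z(0),\ldots,Z(n-1)$, put each $\theta_i$ in stored
form by binary search, and sort the sensors by $\rho_i$. This takes $O(n\log n)$
time and is done once. All lemmas below assume it has been done.

\begin{Lem}\label{lem:locate}
For any $\lambda$, the endpoints of $\calI(\lambda)$ can be computed in stored form
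in $O(n)$ time.
\end{Lem}
\begin{proof}
Consider the right side of (\ref{eq:w}) as a function of $\rho_i$. If
$\lambda\ge1$, it is increasing. If $\lambda<1$, it decreases up to
$\sqrt{1-\lambda^2}$ and increases afterwards. Hence one merge sorts the values
$\cos(2\pi w_i/n)$. A second merge, with the values $\cos(2\pi j/n)$ for
$0\le j\le n/2$, gives every $\lfloor w_i\rfloor$. A square root and a rotation then
give $w_i$ in stored form, and the endpoints follow by additions and subtractions.
\end{proof}

\subsection{Computing the Blocked Offsets in Linear Time}

Consider a family of closed intervals. For a left endpoint $a$ and a right endpoint
$b\ge a$, possibly of different members, let
\[
\delta(a,b)=N[a,b]-(b-a),\qquad
\delta_L(a)=\max_{b'\ge a}\delta(a,b'),\qquad
\delta_R(b)=\max_{a'\le b}\delta(a',b),
\]
where $b'$ ranges over right endpoints and $a'$ over left endpoints.

We use the following result of Gabow and Tarjan \cite{GT}: if every union joins two
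sets along an edge of a tree that is known in advance, then an online sequence of
$O(n)$ union and find operations on $O(n)$ elements takes $O(n)$ time.

\begin{Lem}\label{lem:sweep}
Given $O(n)$ closed intervals with their endpoints sorted, we can compute in $O(n)$
time all values $\delta_L(a)$ and $\delta_R(b)$, each with a maximizing endpoint and
the corresponding count $N$.
\end{Lem}
\begin{proof}
By symmetry we only treat $\delta_L$. We process the distinct left endpoints $a$ in
decreasing order. For each $a$, we first {\em open}, from right to left, the
distinct right endpoints $b\ge a$ that are not yet open. Then we {\em insert} the
intervals with left endpoint $a$. Let $c(b)$ be the number of inserted intervals
with right endpoint at most $b$, and let $\varphi(b)=c(b)-b$. After $a$ has been
processed, $c(b)=N[a,b]$ and $\delta_L(a)=a+\max\varphi(b)$, where $b$ ranges over
the open endpoints.

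Inserting $[a,r]$ adds $1$ to $\varphi(b)$ for all $b\ge r$. So if $b<b'$ and
$\varphi(b)\le\varphi(b')$, this remains true, and we may discard $b$. We keep the
open, undiscarded endpoints from left to right in a linked list, along which
$\varphi$ strictly decreases. The head of the list is a maximizer. We store $c$ at
the head, and the difference of $c$ for each two neighbors.

A newly opened $b$ has $c(b)=0$, and it either becomes the head or is discarded. To
insert $[a,r]$, find the first list element $b'\ge r$; it exists because the largest
right endpoint is never discarded. If $b'$ is the head, increment its count.
Otherwise increment the difference between $b'$ and its predecessor, and discard
predecessors $b$ of $b'$ as long as $\varphi(b)\le\varphi(b')$. Apart from finding
$b'$, this takes $O(n)$ time in total. To find $b'$, unite each discarded endpoint
with the next larger right endpoint, and label each set by its largest element. Then
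$b'$ is the label of the set of $r$. The unions follow a fixed path, so \cite{GT}
applies.
\end{proof}

We cannot afford to sort the endpoints of $\calI(\lambda)$. The next lemma shows
that those which are hard to sort can be rounded without harm.

\begin{Lem}\label{lem:round}
In $O(n)$ time we can either conclude that $\lambda$ is infeasible, or shrink the
members of $\calI(\lambda)$ to obtain a family $\calJ$ with exactly the same
witnesses, together with the sorted list of the endpoints of $\calJ$.
\end{Lem}
\begin{proof}
For $I=[l,r]$, let $p(I)$ be the largest integer less than $l$ and $q(I)$ the
smallest integer greater than $r$. Call $[p(I),q(I)]$ the {\em frame} of $I$. For
integers $p<q$, we have $I\subset(p,q)$ if and only if the frame of $I$ lies in
$[p,q]$. We first test whether $\calI(\lambda)$ satisfies
\begin{equation}\label{eq:coarse}
N(p,q)\le q-p\qquad\mbox{for all integers }p<q.
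\end{equation}
This says that $\delta_L\le 0$ everywhere for the family of frames, so bucket sort
and Lemma \ref{lem:sweep} test it in $O(n)$ time. If it fails for $p,q$, then
$(x,x+q-p+1)$ is a witness for every $x\in(p-1,p]$, and $\lambda$ is infeasible.
Assume that (\ref{eq:coarse}) holds.

For each integer $p$, scan the members $I=[l,r]$ with $p(I)=p$ in non-decreasing
order of $q(I)$, maintaining an initially empty sorted list of left endpoints. If
the list has two entries that are at most $l$, replace $I$ by $[p+1,r]$. Otherwise
leave $I$ unchanged and insert $l$ into the list, in the first or second position.
After a radix sort of the frames, this takes $O(1)$ time per member. A replaced
member has $r\ge p+1$, since otherwise it and two earlier members would lie in
$(p,p+1)$, contrary to (\ref{eq:coarse}). No frame changes, so the new family
$\calI'$ also satisfies (\ref{eq:coarse}). The lists, each followed by the rounded
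values $p+1$, give the left endpoints of $\calI'$ in sorted order.

Every witness of $\calI(\lambda)$ is a witness of $\calI'$. Suppose that $(x,x+m)$
is a witness of $\calI'$ but not of $\calI(\lambda)$. Then some replaced member
$I=[l,r]$, with $p=p(I)$, satisfies
\[
p<l\le x<p+1\qquad\mbox{and}\qquad r<x+m<p+m+1.
\]
In particular $q(I)\le p+m+1$. The two unchanged members that caused the replacement
have left endpoints in $(p,l]$ and frames inside $[p,q(I)]$. They lie in $(p,p+m+1)$
but not in $(x,x+m)$. Hence $(p,p+m+1)$ contains at least $m+2$ members of $\calI'$,
contrary to (\ref{eq:coarse}).

Applying the mirror image of this procedure to the right endpoints of $\calI'$ gives
$\calJ$. Finally, we merge the two sorted lists of endpoints.
\end{proof}

In the rest of this section, $N$, $\delta$, $\delta_L$, and $\delta_R$ refer to
$\calJ$. For each left endpoint $a$ with $\delta_L(a)>0$, let $b=b(a)$ be the
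maximizer found by Lemma \ref{lem:sweep}, and define the {\em blocked interval}
\[
B(a)=\bigl(b,\ b+\delta_R(b)\bigr).
\]
Note that its length is $\delta_R(b)$, which may exceed $\delta_L(a)$. This choice
is needed for Lemma \ref{lem:cross}. Since $\delta_R(b)\ge\delta(a,b)=\delta_L(a)$,
we have
\begin{equation}\label{eq:core}
\emptyset\ne\bigl(b,\ a+N[a,b]\bigr)=\bigl(b,\ b+\delta_L(a)\bigr)\subseteq B(a).
\end{equation}

\begin{Lem}\label{lem:blocked}
An offset is blocked if and only if it is congruent modulo $1$ to a point of some
$B(a)$.
\end{Lem}
\begin{proof}
Let $y\in B(a)$ and $b=b(a)$. Let $a'$ attain $\delta_R(b)$ and put $m=N[a',b]$.
Then $b<y<a'+m$. So $(y-m,y)$ contains $[a',b]$ and is a witness, and $y$ is blocked.

Conversely, let $(x,y)$ be a witness. Let $a$ be the smallest left endpoint and $b'$
the largest right endpoint of the members inside it. Then
$\delta_L(a)\ge (y-x)-(b'-a)>a-x>0$. Thus $x\in(a-\delta_L(a),a)$, and
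$x+N[a,b(a)]\in B(a)$ by (\ref{eq:core}). The lemma now follows from Lemmas
\ref{lem:hall} and \ref{lem:round}.
\end{proof}

\subsection{Non-crossing Witnesses and the Covering Test}

A witness $(x,y)$ is {\em proper} if $x\notin\bbZ$ and $(x,y)\subset[-n,3n]$. Its
{\em type} is the pair $\langle\lfloor x\rfloor,\lfloor y\rfloor\rangle$, and its
{\em anchor} is $x-\lfloor x\rfloor\in(0,1)$. Two types $\langle p,q\rangle$ and
$\langle p',q'\rangle$ {\em cross} if $p<p'<q<q'$ or $p'<p<q'<q$. Two proper
witnesses {\em conflict} if their types are equal or cross. A {\em record for
$\lambda$} is a set $H$ of proper witnesses for $\lambda$, no two of which conflict.
It is {\em sorted} if its members are listed in the order of their anchors.

A record for $\lambda$ is also a record for all smaller values. Moreover, the types
in a record are the edges of a simple outerplanar graph on the $4n+1$ vertices
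$-n,\ldots,3n$. Therefore
\begin{equation}\label{eq:size}
|H|<8n.
\end{equation}

Suppose that $B(a)$ contains no integer. Put $b=b(a)$, $m=N[a,b]$,
$q=\lfloor b\rfloor$, and $p=q-m$. By (\ref{eq:core}) we have $q\le b<a+m\le q+1$,
and so
\begin{equation}\label{eq:cells}
p<a\le p+1\le q\le b<q+1.
\end{equation}
Let $y_a$ be the midpoint of $(b,a+m)$. Then $W(a)=(y_a-m,y_a)$ contains $[a,b]$ and
is a proper witness of type $\langle p,q\rangle$. The following lemma is the key
observation.

\begin{Lem}\label{lem:cross}
Suppose that $B(a)$ contains no integer. If a proper witness $(x,y)$ for $\lambda$
conflicts with $W(a)$, then $x$ is congruent modulo $1$ to a point of $B(a)$.
\end{Lem}
\begin{proof}
Let $\langle p',q'\rangle$ be the type of $(x,y)$. Consider the two configurations
\[
\mbox{(i)}\quad x<a<y\le b,\qquad\qquad \mbox{(ii)}\quad a\le x<b<y.
\]
By (\ref{eq:cells}) and since $x,y\notin\bbZ$, the case $p'<p<q'<q$ gives (i), and
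the case $p<p'<q<q'$ gives (ii). If the types are equal, then $a<y$, $x<b$, and
$y-x=m>b-a$. So either (i) or (ii) holds, or $x<a$ and $b<y$. In the last case
$y\in(b,a+m)\subseteq B(a)$, and we are done.

In both (i) and (ii), the union and the intersection of $[a,b]$ and $(x,y)$ are
$[a,y)$ and $(x,b]$, in some order. A member of $\calJ$ contained in one of $[a,b]$
and $(x,y)$ lies in the union, and a member contained in both also lies in the
intersection. Hence $N[a,y)+N(x,b]\ge N[a,b]+N(x,y)$. Put
\[
e_1=N[a,y)-(y-a),\qquad e_2=N(x,b]-(b-x).
\]
Since $N(x,y)\ge y-x$, we get $e_1+e_2\ge\delta(a,b)=\delta_L(a)$.

We have $e_1<\delta_L(a)$. Indeed, if $N[a,y)=0$, then $e_1<0$. Otherwise
$e_1<\delta(a,b')$, where $b'<y$ is the largest right endpoint of a member inside
$[a,y)$. Symmetrically, $e_2<\delta_R(b)$. It follows that $0<e_2<\delta_R(b)$.
Therefore $B(a)$ contains $b+e_2=x+N(x,b]$, which is congruent to $x$.
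\end{proof}

We now split the decision algorithm into two parts. The first takes linear time and
reveals the cost of the second.

\begin{Lem}\label{lem:two}
There are two procedures with the following properties. Let $H$ be a sorted record
for $\lambda$.
\begin{enumerate}
\item $\Prepare(\lambda,H)$ takes $O(n)$ time and returns a record $H'\supseteq H$
for $\lambda$, not necessarily sorted.
\item Let $\nu=|H'|-|H|$. When run after \Prepare, the procedure \Decide\ takes
$O(n+\nu\log n)$ time. It sorts $H'$, and it either returns an unblocked offset or
reports that $\lambda$ is infeasible.
\end{enumerate}
\end{Lem}
\begin{proof}
\Prepare\ first applies Lemmas \ref{lem:locate} and \ref{lem:round}. If $\lambda$ is
found infeasible, it returns $H'=H$, and \Decide\ just reports this. Otherwise it
computes all $B(a)$ by Lemma \ref{lem:sweep}, and the {\em candidate} $W(a)$ for
each $B(a)$ that contains no integer. It then extends $H$ to $H'$ and {\em links}
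each candidate to a conflicting member of $H'$, in two passes. Types are sorted by
radix sort.

The first pass links the candidates that conflict with a member of $H$. Equal types
are detected by the sorting. For an integer $z$, the types $\langle p',q'\rangle$ of
$H$ with $p'<z<q'$ are nested; let $\mathit{in}(z)$ be the innermost one, if any. One
sweep with a stack finds $\mathit{in}(z)$ for all $z\in[-n,3n]$. A type
$\langle p,q\rangle$ crosses a type of $H$ if and only if $\mathit{in}(p)$ ends
before $q$ or $\mathit{in}(q)$ starts after $p$, and then it crosses that type. So
each candidate takes $O(1)$ time.

The second pass scans the remaining candidates by increasing $p$, with ties broken
by decreasing $q$. It keeps a stack of accepted candidates with nested types, the
innermost on top. For a candidate of type $\langle p,q\rangle$, we first pop all
types that end at or before $p$; these conflict with no candidate from now on. If
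the top now has type $\langle p,q\rangle$ or ends before $q$, it conflicts with the
candidate, and we link the candidate to it. Otherwise the candidate conflicts with no
accepted one. We then accept it, push it, and link it to itself. Let $H'$ consist of
$H$ and the accepted candidates. Both passes take $O(n)$ time.

\Decide\ sorts the $\nu$ new members and merges them with $H$. Let
$z_1\le\cdots\le z_h$ be the anchors of $H'$, and put $z_0=0$ and $z_{h+1}=1$. If
$B(a)$ contains no integer, then by Lemma \ref{lem:cross} its integer translate in
$(0,1)$ contains the anchor $z_k$ of the witness to which $W(a)$ is linked. We attach
this translate to the index $k$. If $B(a)$ contains an integer, we take an integer
translate $(u,v)$ containing $0$, attach it to the index $0$, and attach $(u+1,v+1)$
to the index $h+1$. These two intervals cover the same part of $[0,1]$ as all
integer translates of $B(a)$ together. By Lemma \ref{lem:blocked}, an offset in
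$[0,1]$ is blocked if and only if it lies in an attached interval.

An interval $(u,v)$ attached to $k$ satisfies $u<z_k<v$. Let $t\in[z_j,z_{j+1}]$. If
$k\le j$, the interval contains $t$ exactly when $t<v$. If $k>j$, it contains $t$
exactly when $t>u$. Let $V_j$ be the largest $v$ attached to an index at most $j$,
and $U_j$ the smallest $u$ attached to an index greater than $j$ (taken as $-\infty$
and $+\infty$ if there is none). The unblocked offsets in $[z_j,z_{j+1}]$ are those
with $\max\{z_j,V_j\}\le t\le\min\{z_{j+1},U_j\}$. Two scans compute all $V_j$ and
$U_j$ in $O(n)$ time.
\end{proof}

Taking $H=\emptyset$ and using (\ref{eq:size}), we obtain the following result.

\begin{Theo}\label{theo:decision}
The decision version of the min-max problem can be solved deterministically in
$O(n\log n)$ time. If the answer is ``yes'', an unblocked offset is found within the
same time.
\end{Theo}

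\section{The Optimization Version of the Min-max Problem}
\label{sec:opt}

In this section we compute $\lambda_C$ in $O(n\log n)$ time. We first test
$\lambda_0$ by Theorem \ref{theo:decision}. If it is feasible, then
$\lambda_C=\lambda_0$, so we assume that it is not. We describe a search that needs
$O(\log n)$ feasibility queries, and then show how to answer them all in
$O(n\log n)$ time.

\subsection{A Search with $O(\log n)$ Queries}

The search maintains two values $\lo<\hi$. Initially $\lo=\lambda_0$, which is
infeasible, and $\hi=1+\max_i\rho_i$, which is feasible. In one {\em step} it chooses
a {\em query} $\lambda\in(\lo,\hi)$ and receives an answer. It sets $\hi=\lambda$ if
the answer is ``yes'' and $\lo=\lambda$ if it is ``no''. The {\em correct} answer is
``yes'' exactly when $\lambda$ is feasible. The next lemma combines the techniques
of \cite{CTWW} and \cite{Cole}. We give the details because we will also run the
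search with incorrect answers.

\begin{Lem}\label{lem:search}
There is a search procedure $\Pi$ that first builds read-only tables in $O(n\log n)$
time and can then be run for any number of steps, with the following properties.
Whatever the answers are, each step takes $O(n)$ time, and the state of $\Pi$
occupies $O(n)$ words. Further, there is a number $Q=O(\log n)$, depending only on
$n$, such that $\hi=\lambda_C$ after any run of at least $Q$ steps in which all
answers are correct.
\end{Lem}
\begin{proof}
The procedure has two stages. In each step it holds $O(n)$ weighted values and
computes their weighted median in $O(n)$ time. It queries the median if this lies in
$(\lo,\hi)$, and $(\lo+\hi)/2$ otherwise. After the answer, either all values at
most the median are at most $\lo$, or all values at least the median are at least
$\hi$. So values of at least half the total weight lie outside $(\lo,\hi)$.

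{\em Stage 1.} Let $D$ consist of the numbers $1+\rho_i$ and the distances
$|A_iZ(j)|$, $0\le j<n$, for all $A_i\ne o$. The distances from $A_i$ form two sorted
sequences, one on each side of the line through $o$ and $A_i$, and any entry is
computable in $O(1)$ time. So $D$ is a union of at most $3n$ implicit sorted
sequences. For each we keep a range of surviving entries. A step uses the middle
entries of the non-empty ranges, weighted by the sizes of the ranges. Whenever a
middle entry lies outside $(\lo,\hi)$, we discard it and the half of its range beyond
it. Each step discards at least a quarter of the surviving entries. After
$O(\log n)$ steps, $D\cap(\lo,\hi)=\emptyset$.

Now the set of free sensors is the same for all $\lambda\in(\lo,\hi)$, and no
endpoint of $\calI(\lambda)$ is an integer for such $\lambda$. By continuity, the
integer parts of the endpoints are constant on $(\lo,\hi)$. We compute them by Lemma
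\ref{lem:locate}. The fractional parts are given by at most $2n$ continuous functions
of the form $f(\lambda)=\theta_i-j\pm w_i(\lambda)$, $j\in\bbZ$, with values in
$(0,1)$. We call them {\em keys}. A key can be evaluated in $O(1)$ time.

For such a key $f$, the point $Z(f(\lambda))$ is at distance exactly $\lambda$ from
$R_f=\rho_iZ(\theta_i-j)$. Consider two keys $f$ and $g$. If $R_f\ne R_g$ and
$f(\lambda)=g(\lambda)$, then $Z(f(\lambda))$ is one of the at most two points of
$\partial C$ on the bisector of $R_f$ and $R_g$. So equality can occur only at two
{\em critical values} of $\lambda$, computable in $O(1)$ time. If $R_f=R_g$, then
either $f$ and $g$ have the same sign of $w_i$ and are identical, or they differ by
$\pm2w_i$ modulo $n$. In the latter case they are never equal, as $0<w_i<n/2$ on
$(\lo,\hi)$. We give every pair exactly two critical values by adding the dummy value
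$\lambda_0$ where needed. We also add constant keys equal to $1$ until there are
exactly $2n$ keys. Ties between identical keys are broken by a fixed numbering.

{\em Stage 2.} We sort the keys with a sorting network on $2n$ inputs of depth
$d=O(\log n)$, built beforehand in $O(n\log n)$ time \cite{AKS,Cole}. A comparator at
level $k\in\{0,\ldots,d-1\}$ has two {\em tasks}, one for each critical value of its
inputs, with weights $4^{-2k}$ and $4^{-2k-1}$. The first task becomes active when
both inputs are known, and the second when the first is completed. At most $n$ tasks
are active at a time. A step uses the critical values of the active tasks, and then
completes those of them whose value is outside $(\lo,\hi)$. Once both tasks of a
comparator are completed, its outcome is constant on $(\lo,\hi)$, and we evaluate it
at the midpoint.

A completed task activates at most two tasks, each of at most a quarter of its
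weight. So each step reduces the total active weight by at least a quarter. This
weight is initially at most $n$, and every task weighs at least $4^{-2d}$. Hence the
stage ends after $O(\log n)$ steps. Its state consists of the current key and
position on each wire and the active tasks. From then on, $\Pi$ always queries the
midpoint.

It remains to show that $\hi=\lambda_C$ after Stage 2 if all answers are correct.
Choose $\lambda'\in(\lo,\hi)$ that is not a critical value of any pair. The run of
the network is its run on the keys at $\lambda'$. Any two keys adjacent in the output
have been compared, as in every comparison sort. So they are identical or satisfy the
same strict inequality throughout $(\lo,\hi)$. Thus the order of the keys, including
ties, is constant on $(\lo,\hi)$. For any $\lambda_1,\lambda_2\in(\lo,\hi)$, there is
then an increasing bijection $\psi$ of $\bbR$ with $\psi(x+1)=\psi(x)+1$ that maps
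$\calI(\lambda_1)$ to $\calI(\lambda_2)$. It induces a bijection between their
witnesses. By Lemma \ref{lem:hall}, $\lambda_1$ and $\lambda_2$ are both feasible or
both infeasible. Since $\lo<\lambda_C\le\hi$, this forces $\lambda_C=\hi$. All later
queries are infeasible and leave $\hi$ unchanged.
\end{proof}

\subsection{Answering the Queries}

Suppose we keep a sorted record $H$ for $\hi$ and answer each query by Lemma
\ref{lem:two}. After a ``yes'' we can replace $H$ by $H'$, so by (\ref{eq:size}) all
such queries cost $O(n\log n)$ in total. After a ``no'', however, the search moves to
larger values, for which $H'$ need not be a record, and the sorting time is lost. We
therefore answer ``no'' provisionally, and call \Decide\ only when enough steps have
passed to pay for it.

Let $L=\lceil\log_2n\rceil$. We start with $H=\emptyset$ and work in {\em phases}. A
phase begins with an empty stack and a counter $s=0$, and proceeds as follows.

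\begin{enumerate}
\item Increase $s$ by $1$ and let $\Pi$ choose its next query $\lambda$. Push
$\lambda$ together with a copy of the state of $\Pi$. Give $\Pi$ the provisional
answer ``no''.

\item While the stack is not empty, let $\lambda$ be its top value, compute
$H'=\Prepare(\lambda,H)$, put $\nu=|H'|-|H|$, and do the following.
\begin{itemize}
\item If $\nu L>sn$, go to 1.
\item Otherwise call \Decide. If $\lambda$ is infeasible, empty the stack. If
$\lambda$ is feasible, {\em confirm} it: set $H=H'$, pop $\lambda$, restore the state
of $\Pi$ saved with it, and give $\Pi$ the answer ``yes'' instead.
\end{itemize}

\item Among $H$ and all records $H'$ prepared in this phase for values that were
confirmed, at that time or later, choose a largest one. Sort it and make it the new
$H$.
\end{enumerate}

Restoring a state does not change $s$. It {\em undoes} the steps of $\Pi$ made after
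the restored query. We stop at the end of the first phase after which $\Pi$ has made
at least $Q$ steps that have not been undone.

\begin{Lem}\label{lem:correct}
In every call of \Prepare, $H$ is a sorted record for $\lambda$. At the end of every
phase, all answers in the current run of $\Pi$ are correct. A feasible value pushed
in a phase is confirmed in that phase.
\end{Lem}
\begin{proof}
Each value on the stack has been answered ``no'' in the current run of $\Pi$. So the
values increase from the bottom to the top, and all are less than $\hi$. The value
$\hi$ changes only at a confirmation, when it decreases to the confirmed value. Every
record that we adopt was prepared for a confirmed value, which is at least the
current $\hi$. Hence $H$ is always a record for $\hi$, and so for every value on the
stack. It is sorted by \Decide\ or in item 3.

A value leaves the stack either by being confirmed, or because a value at least as
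large has been found infeasible. In both cases its answer is then correct. Finally,
a phase does end with an empty stack: by (\ref{eq:size}), the condition $\nu L>sn$
cannot hold once $s=8L$.
\end{proof}

\begin{Lem}\label{lem:time}
All phases together take $O(n\log n)$ time.
\end{Lem}
\begin{proof}
Consider one phase. Let $H_0$ be the record at its start, and let $\Delta$ be the
amount by which $|H|$ at its end exceeds $|H_0|$. During items 1 and 2 the set $H$
only grows. So every record prepared in the phase contains $H_0$, and $\Delta\ge0$.
By (\ref{eq:size}), the values $\Delta$ of all phases sum to less than $8n$.

We claim that at most $\Delta L/n$ steps of the phase are undone. Number the steps by
the counter $s$. Step $1$ is never undone. Let $s^*\ge2$ be the largest number of an
undone step, if there is one. This step is undone by the confirmation of a value that
was already on the stack when the step began. The top value $\lambda$ at that moment
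was at least as large, and so it was feasible too. The algorithm went on to step
$s^*$ because it had just prepared a record $H'$ for $\lambda$ with
$\nu L>(s^*-1)n$. By Lemma \ref{lem:correct}, $\lambda$ is confirmed in this phase,
so $H'$ is among the records considered in item 3. Therefore
\[
\Delta\ \ge\ |H'|-|H_0|\ \ge\ \nu\ >\ (s^*-1)\,n/L.
\]
At most $s^*-1$ steps are undone, which proves the claim.

Thus fewer than $8L$ steps are undone over all phases. Fewer than $Q$ steps survive
from before the last phase, and the last phase has at most $8L$ steps. So the
algorithm stops, and the total number of steps is at most $Q+16L=O(\log n)$.

Each step, including the copy of the state and a possible restoration, costs $O(n)$.
Each call of \Prepare\ is followed by a new step or by the removal of a stack entry.
So there are $O(\log n)$ such calls, each of cost $O(n)$. In a phase, at most one call
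of \Decide\ reports infeasibility. It costs $O(n+\nu L)=O(sn)$, where $s$ is the
number of steps of the phase, and these costs sum to $O(n\log n)$. Each other call of
\Decide\ adds its $\nu$ new witnesses to $H$. There are $O(\log n)$ such calls, and
their values $\nu$ sum to less than $8n$, so they cost $O(n\log n)$. Finally, in item
3 we sort the $\Delta$ members outside $H_0$ and merge them with $H_0$. This takes
$O(n+\Delta L)$ time per phase and $O(n\log n)$ time in total.
\end{proof}

By Lemmas \ref{lem:search} and \ref{lem:correct}, the algorithm ends with
$\hi=\lambda_C$. Once $\lambda_C$ is known, Theorem \ref{theo:decision} gives an
offset $t$ that is not blocked for $\lambda_C$. Each sensor can reach a cyclic range
of vertices of $P(t)$, and Lemma \ref{lem:locate} gives these ranges in $O(n)$ time.
In a bipartite graph on $O(n)$ vertices described by such ranges, a maximum matching
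can be found in $O(n)$ time \cite{LB}. This yields the positions $A_i'$, and we have
proved our main result.

\begin{Theo}\label{theo:opt}
For any $n$ sensors in the plane, the optimization version of the min-max problem can
be solved deterministically in $O(n\log n)$ time.
\end{Theo}

\section{The Lower Bound}
\label{sec:lower}

In this section we show that Theorems \ref{theo:decision} and \ref{theo:opt} are
optimal, and that this is not merely due to the cost of sorting the input. We use
Ben-Or's theorem \cite{BenOr}: there are constants $c_1,c_2>0$ such that any
algebraic computation tree deciding membership in a subset of $\bbR^k$ with $M$
connected components has depth at least $c_1\log M-c_2k$. The tree may use square
roots and arbitrary real constants.

Let $n\ge40$, $m=\lfloor n/3\rfloor$, $\eta=1/(m-1)$, and $\lambda=1/2$. By
(\ref{eq:w}), a sensor at distance $1/2$ from $o$ has $w_i=0$, and a sensor on
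$\partial C$ has $w_i=\frac{n}{2\pi}\arccos\frac78>3$. By continuity, there is a
distance $\rho\in(1/2,1)$ at which $w_i=(1-\eta)/2$. For
$\mathbf{x}=(x_0,\ldots,x_{m-1})\in(0,1)^m$, define an instance
$S(\mathbf{x})\subset C$ by
\[
A_{3j+1}=\rho\, Z(3j+1+x_j)\quad(0\le j<m),\qquad\qquad
A_k=Z(k)\quad\mbox{for all other }k.
\]
Neither the angular order of the sensors nor their order by distance from $o$ depends
on $\mathbf{x}$. The points $x_0,\ldots,x_{m-1}$ divide $\bbR/\bbZ$ into $m$
{\em gaps}, where coinciding points give gaps of length $0$.

\begin{Lem}\label{lem:gaps}
The value $1/2$ is infeasible for $S(\mathbf{x})$ if and only if all gaps are shorter
than $\eta$.
\end{Lem}
\begin{proof}
Let $t\in[0,1)$. We first show that $t$ is unblocked if and only if every $A_{3j+1}$,
$j<m$, can reach a vertex of $P(t)$. This condition is clearly necessary. Suppose it
holds. The arc of $A_{3j+1}$ lies in the image of $(3j+1/2,\,3j+5/2)$, so the vertex
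it reaches is one of $Z(t+3j)$, $Z(t+3j+1)$, and $Z(t+3j+2)$. The sensors $A_{3j}$
and $A_{3j+2}$ reach all three of these and can take the other two. Each $A_k$ with
$k\ge3m$ takes $Z(t+k)$. So $t$ is unblocked.

The arc of $A_{3j+1}$ is closed and has length $1-\eta$ in our coordinates. It misses
$P(t)$ exactly when $t$ lies in the open arc of $\bbR/\bbZ$ of length $\eta$ centered
at $x_j+1/2$. These $m$ open arcs cover $\bbR/\bbZ$ if and only if all gaps are
shorter than $\eta$.
\end{proof}

Let $X\subset(0,1)^m$ be the set of all $\mathbf{x}$ for which $1/2$ is infeasible.
For every permutation $\sigma$ of $\{0,\ldots,m-1\}$, the point with
$x_j=(\sigma(j)+1/2)/m$ lies in $X$, since its gaps have length $1/m<\eta$. No point
of $X$ has two equal coordinates, since then one of the other $m-1$ gaps would have
length at least $\eta$. So $X$ has at least $m!$ connected components.

The map $\mathbf{x}\mapsto S(\mathbf{x})\in\bbR^{2n}$ is a homeomorphism onto its
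image. Membership in this image can be tested with $O(n)$ operations, because each
sensor has to be a fixed point or to lie on a fixed open circular arc. Hence a tree
of depth $T$ for the decision version gives a tree of depth $T+O(n)$ for membership
in $\{S(\mathbf{x}):\mathbf{x}\in X\}$. Ben-Or's theorem yields $T=\Omega(n\log n)$.
An algorithm for the optimization version solves the decision version with one more
comparison. We conclude with the following result.

\begin{Theo}\label{theo:lower}
Both versions of the min-max problem require $\Omega(n\log n)$ time in the algebraic
computation tree model, even if all sensors lie in $C$ and their orders by angle and
by distance from $o$ are given. Hence the time complexity of both versions is
$\Theta(n\log n)$.
\end{Theo}

\end{document}
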